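\documentclass[12pt]{article}

\title{Separating the indecomposability principles for $\omega^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newcommand{\hyphen}{\mbox{-}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MN}{\mathfrak{N}}
\newcommand{\ME}{\mathfrak{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ind}{\mathsf{I}}
\newcommand{\Bnd}{\mathsf{B}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\EIndec}{\mathsf{Elem{\hyphen}Indec}}
\newcommand{\LIndec}{\mathsf{Lex{\hyphen}Indec}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
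\newcommand{\WRT}{\mathsf{WRT}}
\newcommand{\HWRT}{\mathsf{HWRT}}
\newcommand{\IPT}{\mathsf{IPT}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\SCAC}{\mathsf{SCAC}}
\newcommand{\DNR}{\mathsf{DNR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{axiom}[1]{\description\item[{\boldmath#1} ---]\itshape}{\enddescription}

\begin{document}

\maketitle

\begin{abstract}\noindent
  Corduan and Dorais placed the pigeonhole principle for copies of
  $\omega^2$ between two weak forms of Ramsey's Theorem for pairs. We
  show that it lies strictly between them. Every countable model of
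  $\RCA_0+\Ind\Sigma^0_2$ extends to a model of this principle without
  gaining a diagonally non-recursive function, and yet the principle
  has a computable instance with no low solution. We also show that
  elementary indecomposability of $\omega^n$ is equivalent to
  $\Bnd\Pi^0_n$, and that the chain-antichain principle does not imply
  the Hyper-Weak Ramsey Theorem.
\end{abstract}

\section{Introduction}

The ordinal $\omega^n$ cannot be divided into finitely many pieces of
smaller order type. Corduan and Dorais~\cite{CD} observed that this
fact has several readings in second-order arithmetic. Two of them
concern us here.
\begin{axiom}{$\EIndec^n_k$}
  Each $c:\NN^n\to\set{0,\dots,k-1}$ takes some value $d$ such that
  $(\exists^\infty x_1)\cdots(\exists^\infty x_n)[c(x_1,\dots,x_n)=d]$.
\end{axiom}
\begin{axiom}{$\LIndec^n_k$}
  Each $c:\NN^n\to\set{0,\dots,k-1}$ is constant on the range of some
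  lexicographic embedding $h:\NN^n\to\NN^n$.
\end{axiom}
We drop the subscript to assert a principle for all $k$. The principle
$\LIndec^n_2$ is equivalent to arithmetic comprehension for $n\geq3$,
while $\LIndec^2_2$ follows from Ramsey's Theorem for pairs
($\RT^2_2$).

To locate $\LIndec^2_2$ more closely, Corduan and Dorais introduced
the Weak and Hyper-Weak Ramsey Theorems. For a coloring $c$ of
$\NN^2$, write
\[ A_d=\set{x:(\exists^\infty y)[c(x,y)=d]}. \]
The \emph{blocks} of a finite or infinite increasing sequence $g$ are
the intervals $[g(i),g(i+1))$.
\begin{axiom}{$\WRT^2_k$}
  For each $c:\NN^2\to\set{0,\dots,k-1}$, some $A_d$ includes an
  infinite set.
\end{axiom}
\begin{axiom}{$\HWRT^2_k$}
  For each $c:\NN^2\to\set{0,\dots,k-1}$, there are $d<k$ and an
  increasing $g:\NN\to\NN$ such that $c$ takes the value $d$
  infinitely often on $I\times\NN$ for every block $I$ of $g$.
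\end{axiom}
The second statement is an equivalent form given in \cite[\S3]{CD}.
Under $\Bnd\Pi^0_1$ it says that every block of $g$ meets $A_d$.
Over $\RCA_0$, they proved
\begin{equation}\label{E:chain}
  \WRT^2_2\to\LIndec^2_2\to\HWRT^2_2\to\SADS\to\Bnd\Pi^0_1
\end{equation}
and $\WRT^2_2\to\SRT^2_2$. Here $\SRT^2_2$ and $\SADS$ are the stable
forms of $\RT^2_2$ and of the ascending or descending sequence
principle $\ADS$. Their main theorem extends any countable model of
$\RCA_0+\Ind\Sigma^0_2$ to one that also satisfies $\HWRT^2_2$, with
the same first-order part. The same forcing gives an $\omega$-model of
$\HWRT^2_2$ made of low sets, so $\HWRT^2_2$ implies neither
$\SRT^2_2$ nor $\WRT^2_2$.

The resulting conservation theorem also holds for $\RT^2_2$. Over
$\Ind\Sigma^0_2$ this is due to Cholak, Jockusch, and
Slaman~\cite{CJS}, and over $\Bnd\Sigma^0_2$ it is a recent theorem of
Hwang (see \cite[\S1.1]{PateyOVW}). These results do not distinguish
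between the principles in~\eqref{E:chain}. What the construction
of~\cite{CD} adds is that the new sets are too weak to solve
$\SRT^2_2$, and that is the part we improve.

Our main result, Theorem~\ref{T:main}, replaces $\HWRT^2_2$ by
$\LIndec^2_2$ in the extension theorem. It also ensures that the
extension has a diagonally non-recursive function only if the original
model had one, which is impossible for $\RT^2_2$ or even $\SRT^2_2$.
It follows that $\LIndec^2$ does not imply $\SRT^2_2$. The route
through low sets is not available: Theorem~\ref{T:nolow} gives a
computable instance of $\LIndec^2_2$ with no low solution.

Together with two further results, this addresses the four questions
at the end of~\cite{CD}.
\begin{enumerate}[(1)]
\item $\EIndec^n$ is equivalent to $\Bnd\Pi^0_n$ for every $n\geq1$
  (Theorem~\ref{T:elem}).
\item $\HWRT^2_2$ is strictly weaker than $\LIndec^2_2$
  (Corollary~\ref{C:nolow}).
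\item $\LIndec^2_2$ is strictly weaker than $\WRT^2_2$
  (Corollary~\ref{C:dnr}).
\item The chain-antichain principle $\CAC$, and hence its stable form
  $\SCAC$, does not imply $\HWRT^2_2$ (Theorem~\ref{T:cac}).
\end{enumerate}
The first three are complete answers. The fourth question asks how
$\HWRT^2_2$ and $\SCAC$ are related, and we settle only one direction.
We also find that $\SRT^2_2$ does not imply $\LIndec^2_2$, so it is
strictly weaker than $\WRT^2_2$.

\paragraph{Conventions.}
We follow Simpson~\cite{Simpson} for second-order arithmetic and
H\'ajek and Pudl\'ak~\cite{HP} for induction and bounding. In
particular, $\Bnd\Pi^0_n$ is equivalent to $\Bnd\Sigma^0_{n+1}$. The
numbers of the model at hand form $\NN$, and the standard numbers form
$\omega$. An \emph{$\omega$-extension} of a model has the same numbers
and possibly more sets. Finite objects are always coded in the model.
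Classes written without a superscript, such as $\Sigma_2$ or
$\Sigma_1(h)$, allow number parameters but only the displayed set
parameters. When a result is proved within a formal system, we name
the system in its heading.

\section{The Strength of Indecomposability}

This section contains the results that need no new forcing. We first
identify $\EIndec^n$ and then prove a lower bound for $\LIndec^2_2$.

\subsection{Indecomposability and Bounding}

Corduan and Dorais \cite[\S2.1]{CD} showed that $\EIndec^n$ follows
from $\Ind\Sigma^0_{n+1}$ and implies $\Bnd\Pi^0_n$. Their lower bound
is exact.

\begin{theorem}[$\RCA_0$; $1\leq n<\omega$]\label{T:elem}
  $\EIndec^n$ is equivalent to $\Bnd\Pi^0_n$.
\end{theorem}

\noindent
The case $n=1$ is due to Hirst~\cite{Hirst}. The case $n=2$ can also
be deduced from the conservation theorem of Slaman and
Yokoyama~\cite{SY} for $\RT^2_{<\infty}$. For general $n$, we apply
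Weak K\"onig's Lemma to $\Delta^0_2$-definable sets in place of using
cohesive sets, an idea found in Jockusch and Stephan~\cite{JS} and
Belanger~\cite{Belanger}. We need H\'ajek's theorem~\cite{Hajek} that
$\WKL_0+\Bnd\Sigma^0_m$ is $\Pi^1_1$-conservative over
$\RCA_0+\Bnd\Sigma^0_m$ for $m\geq2$.

\begin{proof}
  We show by external induction on $n$ that
  $\RCA_0+\Bnd\Sigma^0_{n+1}$ proves $\EIndec^n$. Assume this for $n$,
  and let $\Theta$ be the following $\Pi^1_1$ statement, where
  $\bar x=x_1,\dots,x_n$.
  \begin{quote}
    For all $k$ and $Y$, if
    $(\forall\bar x)(\exists d<k)(\forall s)[(\bar x,d,s)\in Y]$, then
    \[(\exists d<k)(\exists^\infty x_1)\cdots(\exists^\infty x_n)
      (\forall s)[(\bar x,d,s)\in Y].\]
  \end{quote}
  Work in $\WKL_0+\Bnd\Sigma^0_{n+1}$ and let $Y$ satisfy the
  hypothesis. Consider the sequences $\sigma$ with values below $k$
  such that $(\bar x,\sigma(\bar x),s)\in Y$ whenever $s$ and the code
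  of $\bar x$ are below $|\sigma|$. They form an infinite bounded
  tree. A path is a $k$-coloring of $\NN^n$, and applying $\EIndec^n$
  to it gives the conclusion of $\Theta$. By H\'ajek's theorem,
  $\Theta$ is provable in $\RCA_0+\Bnd\Sigma^0_{n+1}$.

  Now let $\MN$ satisfy $\RCA_0+\Bnd\Sigma^0_{n+2}$, and let $\ME$
  consist of its $\Delta^0_2$-definable sets. For $m\geq1$, a
  $\Sigma^0_m$ formula over $\ME$ is equivalent to a $\Sigma^0_{m+1}$
  formula over $\MN$. So $\ME$ satisfies
  $\RCA_0+\Bnd\Sigma^0_{n+1}$, and hence $\Theta$. Given a
  $k$-coloring $c$ of $\NN^{n+1}$ in $\MN$, the set
  \[ Y=\set{(\bar x,d,s):(\exists y>s)[c(\bar x,y)=d]} \]
  belongs to $\ME$. It satisfies the hypothesis of $\Theta$ by
  $\EIndec^1$ in $\MN$. The conclusion of $\Theta$ is then the
  conclusion of $\EIndec^{n+1}_k$ for $c$.
\end{proof}

\subsection{Indecomposability and Lowness}

A copy of $\omega^2$ is conveniently described by placing a marker in
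each of a sequence of blocks and allowing it to move only to the
right.

\begin{definition}
  A \emph{marker system} for $A\subseteq\NN$ consists of an increasing
  $g:\NN\to\NN$ and a function $f:\NN^2\to\NN$ such that, for every
  $n$, the sequence $s\mapsto f(n,s)$ is nondecreasing, stays in
  $[g(n),g(n+1))$, and has its limit in $A$.
\end{definition}

\begin{lemma}[$\RCA_0$]\label{L:markers}
  A coloring $c$ of $\NN^2$ has constant value $d$ on the range of a
  lexicographic embedding if and only if $A_d$ has a marker system.
  The marker system can be computed from the embedding, and the
  embedding from the marker system and $c$.
\end{lemma}

\begin{proof}
  Given an embedding $h=(h_1,h_2)$, put $f(n,s)=h_1(n,s)$ and
  $g(n)=h_1(n,0)$. The sequence $f(n,\cdot)$ is nondecreasing and
  bounded by $g(n+1)$, so by $\Ind\Sigma^0_1$ it reaches a final value
  $x$. From then on $h_2(n,\cdot)$ is increasing, and therefore
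  $x\in A_d$. Also $x\neq g(n+1)$, since otherwise $h_2(n+1,0)$ would
  bound this increasing sequence.

  Conversely, given $(g,f)$, for each $n$ there are infinitely many
  $s$ with $c(f(n,s),s)=d$. List them as $s_{n,0}<s_{n,1}<\cdots$ and
  put $h(n,j)=(f(n,s_{n,j}),s_{n,j})$.
\end{proof}

Call $h$ \emph{low} if every $\Sigma_1(h)$-definable set is
$\Delta_2$-definable. In that case every $\Sigma_2(h)$-definable set
is $\Sigma_2$-definable.

\begin{theorem}[$\RCA_0+\Bnd\Sigma^0_2$]\label{T:nolow}
  There is a computable $c:\NN^2\to\set{0,1}$ such that no
  lexicographic embedding $h$ with $c\circ h$ constant is low.
\end{theorem}

\noindent
We run Post's simple set construction one jump higher, using the
modulus of the halting set as the threshold. Patey uses a related
count against this modulus to show that diagonally non-recursive
functions destroy constant-bound immunity~\cite{PateyPO}.

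\begin{proof}
  Let $K$ be the complete $\Sigma_1$ set, with its usual enumeration
  $K_s$. Let $\mu(j)$ be the least $s$ such that $K_s$ and $K$ agree
  below $j$. By $\Ind\Sigma_1$ this defines a total nondecreasing map,
  and the relation $x>\mu(j)$ is $\Pi_1$. List the $\Sigma_2$ sets as
  $V_e=\set{x:(\exists w)\theta(e,x,w)}$, where $\theta$ is $\Pi_1$.

  We enumerate disjoint sets $B_0$ and $B_1$. For $i<2$, requirement
  $j=2e+i$ tries to put one element of $V_e$ into $B_i$. At stage
  $\seq{j,x,w}$, requirement $j$ \emph{acts} by putting $x$ into $B_i$
  provided that
  \begin{itemize}
  \item $x>\mu(j)$ and $\theta(e,x,w)$ holds, and
  \item $j$ has not acted before and $x$ is not yet in $B_0\cup B_1$.
  \end{itemize}
  The stages satisfying the first clause form a $\Pi_1$ set. Its
  initial segments are coded, by $\Ind\Sigma_1$, and the first $s$
  stages of the construction are primitive recursive in the code of
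  the segment of length $s$. Thus the construction is defined at every
  stage, and $B_0$ and $B_1$ are $\Sigma_2$. It has two properties.
  \begin{enumerate}[(a)]
  \item At every stage, $B_0\cup B_1$ has at most $j$ elements that
    are $\leq\mu(j)$. Only requirements below $j$ can supply such
    elements, and each acts at most once.
  \item If $V_e\cap B_i=\emptyset$, then every $x\in V_e$ with
    $x>\mu(2e+i)$ lies in $B_{1-i}$. Indeed, requirement $2e+i$ never
    acts. So when $w$ witnesses $x\in V_e$, the number $x$ must be in
    $B_0\cup B_1$ before stage $\seq{2e+i,x,w}$.
  \end{enumerate}

  Write $B_i=\set{x:(\exists u)(\forall t)\theta_i(x,u,t)}$ with
  $\theta_i$ bounded. Let $u_i(x,y)$ be the least $u\leq y$ such that
  $(\forall t\leq y)\theta_i(x,u,t)$, or $y+1$ if there is none. Put
  $c(x,y)=0$ if $u_0(x,y)\leq u_1(x,y)$, and $c(x,y)=1$ otherwise. If
  $x\in B_i$, then $u_i(x,\cdot)$ is bounded, while
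  $u_{1-i}(x,\cdot)$ tends to infinity by $\Bnd\Sigma_1$. Hence
  $c(x,y)=i$ for all large $y$, which shows that
  $A_d\cap B_{1-d}=\emptyset$ for $d<2$.

  Suppose that $h$ is low and $c\circ h$ has constant value $d$. Let
  $(g,f)$ be the marker system for $A_d$ computed from $h$. The set
  $\set{\lim_s f(n,s):n\in\NN}$ is $\Sigma_2(h)$, so it equals some
  $V_e$. It meets every block of $g$ and is disjoint from $B_{1-d}$.
  By~(b), there is an $n_0$ such that $[g(n),g(n+1))$ meets $B_d$ for
  all $n\geq n_0$.

  Given $j$, by $\Bnd\Sigma^0_2$ there is one stage at which the $j+1$
  blocks with indices $n_0,\dots,n_0+j$ all meet $B_d$. By~(a),
  \[ g(n_0+j+1)>\mu(j). \]
  Since this holds for all $j$, the set $K$ is $\Delta_1(h)$. Every
  $\Sigma_2$ set is then $\Sigma_1(h)$, and so $\Delta_2$ by lowness.
  This is false for $\set{e:e\in V_e}$.
\end{proof}

\begin{corollary}\label{C:nolow}\mbox{}
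  \begin{enumerate}[\bfseries\upshape(a)]
  \item Some $\omega$-model of $\RCA_0+\HWRT^2_2$ does not satisfy
    $\LIndec^2_2$.
  \item Over $\RCA_0$, the principle $\SRT^2_2$ implies neither
    $\LIndec^2_2$ nor $\WRT^2_2$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (a), take the $\omega$-model of low sets from \cite[\S3.3]{CD}.
  For (b), Chong, Slaman, and Yang~\cite{CSY} constructed a model of
  $\RCA_0+\Bnd\Sigma^0_2+\SRT^2_2$ in which every set is low. By
  Theorem~\ref{T:nolow}, $\LIndec^2_2$ fails there, and so does
  $\WRT^2_2$ by~\eqref{E:chain}.
\end{proof}

\noindent
Part (b) strengthens Patey's result~\cite{PateyRainbow}, which rests
on the same model, that $\SRT^2_2$ does not imply the Increasing
Polarized Theorem $\IPT^2_2$ of Dzhafarov and Hirst~\cite{DH}. That
principle lies between $\RT^2_2$ and $\WRT^2_2$.

\section{The Lexicographic Principle}

A function $f$ is \emph{diagonally non-recursive relative to $X$}, or
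$X$-DNR, if $f(e)\neq\Phi^X_e(e)$ whenever the right side converges.
The principle $\DNR$ asserts that such a function exists for each $X$.
Call an $\omega$-extension $\MN^*$ of $\MN$ \emph{tame} if, for every
$X\in\MN$, there is an $X$-DNR function in $\MN^*$ only when there is
one in $\MN$. Tameness is transitive and is preserved under unions of
chains. We can now state our main result.

\begin{theorem}\label{T:main}
  If $\MN$ is a countable model of $\RCA_0+\Ind\Sigma^0_2$, then some
  tame $\omega$-extension of $\MN$ satisfies
  $\RCA_0+\Ind\Sigma^0_2+\LIndec^2_2$.
\end{theorem}

Each coloring is handled by two forcings. The first is essentially the
forcing of~\cite{CD} and produces blocks. The second places markers in
them. We cannot expect to add the set of final marker positions, since
doing so for every coloring would give $\WRT^2_2$. The second forcing
therefore never reveals that a marker has stopped, and it always keeps
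room for one more move.

\subsection{Forcing Preliminaries}

We use a variant of the envelopes of \cite[\S3.2]{CD}. An
\emph{envelope} of a model $\MN$ of $\RCA_0$ is a countable
$\omega$-extension $\ME\models\RCA_0$ containing every set that is
$\Sigma^0_1$-definable over $\MN$. A $\Sigma^0_2$ formula over $\MN$
is then $\Sigma^0_1$ over $\ME$, so $\MN\models\Ind\Sigma^0_2$.
Conversely, the $\Delta^0_2$-definable sets of a countable model of
$\RCA_0+\Ind\Sigma^0_2$ form an envelope. By Harrington's theorem
\cite[Theorem~IX.2.1]{Simpson}, every countable model of $\RCA_0$ has
a countable $\omega$-extension satisfying $\WKL_0$. So any envelope
can be enlarged to one that satisfies $\WKL_0$.

Fix $\MN$ and an envelope $\ME$. A \emph{test} is a set of finite
sequences that is closed under extension and $\Sigma^0_1$-definable
over $\MN$.

\begin{definition}\label{D:tree}
  A \emph{tree forcing} is a nonempty partial order $\PP\in\ME$ in
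  which each condition $p$ has a \emph{stem}
  $\sigma_p\in\NN^{<\NN}$ and a tree $T_p\subseteq\NN^{<\NN}$. The map
  $p\mapsto\sigma_p$ must belong to $\ME$, and the relation
  $\tau\in T_p$ must be the restriction to $\PP$ of a relation in
  $\MN$. We further require the following.
  \begin{enumerate}[(i)]
  \item If $q\leq p$, then $\sigma_p\subseteq\sigma_q\in T_p$.
  \item Each $T_p$ has nodes of every length.
  \item For every test $U$, each condition has an extension $q$ that
    \emph{decides} $U$, meaning that $\sigma_q\in U$ or
    $T_q\cap U=\emptyset$.
  \end{enumerate}
\end{definition}

Write $\MN[G]$ for the sets that are $\Delta^0_1$-definable from $G$
and sets of $\MN$.

\begin{proposition}\label{P:generic}
  Every tree forcing has a descending sequence
  $\seq{p_i}_{i\in\NN}$, meeting all dense sets definable over $\ME$,
  with the following properties. The union
  $G=\bigcup_i\sigma_{p_i}$ is a total function, and $\MN[G]$ is a
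  model of $\RCA_0$ that is tame over $\MN$ and has an envelope
  including $\ME$.
\end{proposition}

\begin{proof}
  Let $\QQ\in\ME$ be the tree of finite weakly descending sequences
  from $\PP$. Let $P=\seq{p_i}$ be the union of a chain in $\QQ$ that
  meets the countably many dense subsets of $\QQ$ definable over
  $\ME$. Nodes can be lengthened by repeating their last entry, so $P$
  has domain $\NN$ and its initial segments are coded.

  As for Cohen forcing, $\ME[P]\models\RCA_0$. To see this, take a
  bound $b$ and a $\Sigma^0_1$ formula in the normal form
  $(\exists t)\psi(x,P\rest t)$, with $\psi$ bounded and parameters in
  $\ME$. For $\rho\in\QQ$, count the $x<b$ such that
  $(\exists t\leq|\rho|)\psi(x,\rho\rest t)$. By $\Ind\Sigma^0_1$ in
  $\ME$, the nodes whose count is not increased by any extension are
  dense. The sequence $P$ passes through such a node, so the set of
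  $x<b$ satisfying the formula is coded. This gives $\Sigma^0_1$
  induction relative to $P$, and hence $\RCA_0$
  \cite[Lemma~IX.1.8]{Simpson}.

  By (iii), every test is decided by some $p_i$. Applying this to the
  tests $\set{\tau:|\tau|\geq n}$ and using (ii), we see that $G$ is
  total. By (i), $G$ is a path through each $T_{p_i}$. Since
  $G\in\ME[P]$, the model $\MN[G]$ satisfies $\RCA_0$.

  A $\Sigma^0_1$ formula $\varphi(x)$ over $\MN[G]$ is equivalent to
  $(\exists t)[G\rest t\in U_x]$ for a uniformly defined family of
  tests $U_x$. Since each $U_x$ is decided,
  \[ \varphi(x)\iff(\exists i)[\sigma_{p_i}\in U_x]
     \iff(\forall i)[T_{p_i}\cap U_x\neq\emptyset]. \]
  The relations $\tau\in U_x$ and $T_p\cap U_x\neq\emptyset$ are
  $\Sigma^0_1$ over $\MN$, so they belong to $\ME$. Thus
  $\set{x:\varphi(x)}\in\ME[P]$, and $\ME[P]$ is an envelope of
  $\MN[G]$.

  For tameness we adapt the argument of Demuth and
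  Ku\v{c}era~\cite{DK} for $1$-generic sets. Suppose that
  $\Phi^{G\oplus Z}$ is $X$-DNR, where $X,Z\in\MN$. No initial segment
  of $G$ lies in the test
  \[ U=\set{\tau:(\exists e)
     [\Phi^{\tau\oplus Z}(e){\downarrow}=\Phi^X_e(e){\downarrow}]}, \]
  so $T_{p_i}\cap U=\emptyset$ for some $i$. Given $e$, search for
  $\tau\in T_{p_i}$ with $\Phi^{\tau\oplus Z}(e){\downarrow}$ and
  return the value found. The search succeeds because $G$ is a path
  through $T_{p_i}$. This defines a function in $\MN$, and it is
  $X$-DNR because $T_{p_i}$ misses $U$.
\end{proof}

\subsection{Forcing Constructions}

The density argument in the first lemma is that of
\cite[\S3.2]{CD}. We include it because our setting differs slightly.

\begin{lemma}\label{L:blocks}
  Let $A\in\ME$, and suppose that no increasing $g:\NN\to\NN$ in $\MN$
  has all its blocks meeting $\NN\setminus A$. Then $\MN$ has a tame
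  extension, with an envelope including $\ME$, that contains an
  increasing function all of whose blocks meet $A$.
\end{lemma}

\begin{proof}
  The hypothesis implies that $A$ is unbounded. Let $\PP$ consist of
  the nonempty finite increasing sequences whose blocks all meet $A$,
  ordered by extension. Let $\sigma_p=p$, and let $T_p$ consist of all
  increasing sequences compatible with $p$. Clauses (i) and (ii) of
  Definition~\ref{D:tree} are clear.

  For (iii), suppose that no extension of $p$ decides the test $U$.
  Choose $v_0$ with $p\cat v_0\in\PP$. For each $v\geq v_0$ we have
  $p\cat v\in\PP$, so some increasing $r\supseteq p\cat v$ lies in
  $U$. Let $F(v)$ be the last entry of the first such $r$ found. The
  function $F$ belongs to $\MN$. This $r$ is not a condition, since it
  would decide $U$. So some block of $r$ misses $A$, and that block is
  included in $[v,F(v))$. It follows that $v_0,F(v_0),F(F(v_0)),\dots$
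  is an increasing sequence in $\MN$ whose blocks all meet
  $\NN\setminus A$, contrary to the hypothesis.

  Now apply Proposition~\ref{P:generic}. The function $G$ is
  increasing and its blocks meet $A$.
\end{proof}

\begin{lemma}\label{L:place}
  Let $A\in\ME$, and let $g\in\MN$ be an increasing function whose
  blocks all meet $A$. Then $\MN$ has a tame extension, with an
  envelope including $\ME$, that contains a marker system for $A$.
\end{lemma}

\begin{proof}
  Group the blocks of $g$ into consecutive intervals
  $I_0<I_1<\cdots$, where $I_n$ is the union of $n+1$ blocks
  $F_{n,0}<\cdots<F_{n,n}$. Define
  \[ Q(N,\ell)=\bigcup\set{F_{n,j}:n\geq N,\ j+\ell\leq n}. \]
  This set omits the intervals before $I_N$ and the last $\ell$ blocks
  of every later interval. It shrinks as $N$ and $\ell$ grow.

  A condition is a triple $(\sigma,N,\ell)$ with $\ell\leq N$, where
  $\sigma$ is a finite sequence from $\bigcup_{n<N}I_n$ such that, for
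  each $n<N$, the largest entry of $\sigma$ in $I_n$ exists and
  belongs to $A$. For example, $(\emptyset,0,0)$ is a condition. Put
  $(\sigma',N',\ell')\leq(\sigma,N,\ell)$ if $N'\geq N$,
  $\ell'\geq\ell$, and $\sigma'=\sigma\cat\rho$ for some sequence
  $\rho$ from $Q(N,\ell)$. The stem of $(\sigma,N,\ell)$ is $\sigma$.
  Its tree consists of the initial segments of all sequences
  $\sigma\cat\rho$ with $\rho$ from $Q(N,\ell)$. This tree does not
  depend on $A$, and clauses (i) and (ii) of Definition~\ref{D:tree}
  hold.

  We need the following observation.
  \begin{itemize}
  \item[$(*)$] If $p=(\sigma,N,\ell)$ is a condition and $\rho$ is a
    finite sequence from $Q(N,\ell+1)$, then for every sufficiently
    large $N'$ there is a $\rho'$ such that
    $(\sigma\cat\rho\cat\rho',N',\ell)$ is a condition extending $p$.
  \end{itemize}
  Take any $N'>N$ such that all entries of $\rho$ lie below $I_{N'}$.
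  Let $\rho'$ list the least element of $A\cap F_{n,n-\ell}$ for each
  $n$ with $N\leq n<N'$. This sequence is coded because $A\in\ME$, and
  its entries belong to $Q(N,\ell)$. Each of them exceeds every entry
  of $\rho$ in the same interval $I_n$. This proves $(*)$.

  To verify (iii), let $U$ be a test and $p=(\sigma,N,\ell)$ a
  condition. By $(*)$ with $\rho$ empty, we may assume that $N>\ell$.
  If $\sigma\cat\rho\in U$ for some $\rho$ from $Q(N,\ell+1)$, then
  $(*)$ gives an extension whose stem is in $U$. Otherwise,
  $(\sigma,N,\ell+1)$ is an extension whose tree misses $U$.

  Let $G$ be given by Proposition~\ref{P:generic}. By $(*)$, for each
  $n$ the descending sequence contains a condition with $N>n$. No
  later stem has any further entry in $I_n$. Hence the largest value
  of $G$ in $I_n$ belongs to $A$. The functions $n\mapsto\min I_n$ and
  \[ f(n,s)=\max\bigl(\set{\min I_n}\cup
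     (I_n\cap\set{G(t):t<s})\bigr) \]
  form a marker system for $A$ in $\MN[G]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  We first treat one coloring $c:\NN^2\to\set{0,1}$ in a model $\MN$
  with envelope $\ME$. Enlarge $\ME$ so that it satisfies $\WKL_0$.
  The complements of $A_0$ and $A_1$ are disjoint and
  $\Sigma^0_1$-definable over $\ME$. By $\Sigma^0_1$ separation, there
  is a $D\in\ME$ with $D\subseteq A_0$ and
  $\NN\setminus D\subseteq A_1$.

  If some increasing $g\in\MN$ has all its blocks meeting
  $\NN\setminus D$, apply Lemma~\ref{L:place} to $\NN\setminus D$.
  Otherwise, apply Lemma~\ref{L:blocks} to $D$, and then apply
  Lemma~\ref{L:place} to $D$ over the resulting model. Either way we
  obtain a tame extension, with an envelope including $\ME$, in which
  $A_0$ or $A_1$ has a marker system. By Lemma~\ref{L:markers}, this
  extension contains a solution for $c$.

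  Now start from the given model $\MN_0$ and any envelope $\ME_0$.
  Repeat this step $\omega$ times, so that each coloring appearing in
  some $\MN_i$ is eventually treated. Then $\bigcup_i\MN_i$ is a tame
  extension of $\MN_0$ satisfying $\RCA_0+\LIndec^2_2$. It satisfies
  $\Ind\Sigma^0_2$ because $\bigcup_i\ME_i$ is an envelope of it.
\end{proof}

\subsection{Forcing over $\omega$-models}

In an $\omega$-model, the restriction to two colors disappears.

\begin{corollary}\label{C:dnr}
  There is an $\omega$-model of $\RCA_0+\LIndec^2$ containing no
  diagonally non-recursive function. Consequently, $\LIndec^2$ implies
  none of $\DNR$, $\SRT^2_2$, and $\WRT^2_2$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{T:main} to the model of computable sets. The
  extension satisfies $\LIndec^2_k$ for all $k$, by external
  induction. Indeed, given $c$ with colors $0,\dots,k$, the case of
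  two colors yields an embedding $h$ such that $c\circ h$ is either
  constantly $k$ or omits $k$. In the latter case, compose $h$ with a
  solution for $c\circ h$. Finally, $\WRT^2_2$ implies $\SRT^2_2$,
  which implies $\DNR$ by Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp,
  and Slaman~\cite{HJKLS}.
\end{proof}

A coloring is \emph{stable} if $\lim_y c(x,y)$ exists for all $x$. For
stable colorings no separating set has to be added to the envelope,
and the obstacle of Theorem~\ref{T:nolow} vanishes.

\begin{proposition}\label{P:stable}
  Every stable $Z$-computable $c:\omega^2\to\set{0,1}$ is constant on
  the range of a lexicographic embedding $h$ with
  $(h\oplus Z)'\leq_T Z'$.
\end{proposition}

\begin{proof}
  Let $\MN$ and $\ME$ consist of the sets computable from $Z$ and from
  $Z'$, respectively. In the proof of Theorem~\ref{T:main} we may take
  $D=A_0\in\ME$. For either forcing, $Z'$ can tell whether a condition
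  decides a test, uniformly in an index for the test. So $Z'$ computes
  a descending sequence that decides every test in turn. The union $G$
  of the stems is total, and $(G\oplus Z)'\leq_T Z'$. In the forcing
  of Lemma~\ref{L:place}, the stem can only grow when $N$ does, so $N$
  tends to infinity and $G$ again yields a marker system. At most two
  such steps are needed, the second relative to $G\oplus Z$.
\end{proof}

\noindent
Alternating this proposition with the relativized low solutions for
$\HWRT^2_2$ from \cite[\S3.3]{CD} gives an $\omega$-model of low sets
that satisfies both $\HWRT^2_2$ and the stable case of $\LIndec^2_2$.
By Theorem~\ref{T:nolow}, even these two together do not imply
$\LIndec^2_2$.

\section{Chains and Antichains}

The principle $\CAC$ states that every infinite partial order has an
infinite chain or an infinite antichain. It implies $\ADS$ and
$\SCAC$~\cite{HS}.

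\begin{theorem}\label{T:cac}
  There is an $\omega$-model of $\RCA_0+\CAC$ in which $\HWRT^2_2$
  fails for a computable stable coloring.
\end{theorem}

\noindent
With $\ADS$ in place of $\CAC$, this follows from Patey's theorems on
dependent hyperimmunity~\cite{PateyPO}, which build on Lerman,
Solomon, and Towsner~\cite{LST}. Patey also shows that $\SCAC$ does
not preserve that property. We use their method of split pairs to
preserve a form of weak $1$-genericity instead.

A \emph{pattern} is a nonempty finite partial function from $\omega$
to $\set{0,1}$. A set of patterns is \emph{unbounded} if it has
members with arbitrarily large $\min\dom\tau$. We say that $A$ is
\emph{weakly generic over $Z$} if every unbounded $Z$-c.e.\ set of
patterns has a member $\tau\subseteq A$, identifying $A$ with its
characteristic function.

Fix $Z$ and a set $A$ that is weakly generic over $Z$. Let $W_e^G$ be
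the $e$-th set of patterns that is c.e.\ in $G\oplus Z$. For finite
$F$, computations for $W_e^F$ may query $F$ only up to $\max F$, so
they persist under end-extension. The set $A$ is weakly generic over
$G\oplus Z$ provided that, for every $e$,
\begin{equation}\tag{$R_e(G)$}
  \text{$W_e^G$ is not unbounded, or it contains some $\tau\subseteq A$.}
\end{equation}

\begin{lemma}\label{L:coh}
  For every uniformly $Z$-computable sequence of sets, there is an
  infinite $C$ that is almost included in or almost disjoint from each
  of them, and such that $A$ is weakly generic over $C\oplus Z$.
\end{lemma}

\begin{proof}
  Use Mathias conditions $(F,X)$, where $F$ is finite and $X$ is an
  infinite $Z$-computable set above $F$. As usual, we can enlarge $F$,
  and we can shrink $X$ into one side of any given $Z$-computable set.
  To meet $R_e(C)$, let $W$ be the union of $W_e^{F\cup E}$ over all
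  nonempty finite $E\subseteq X$. This is a $Z$-c.e.\ set. If it is
  not unbounded, then $(F,X)$ already ensures $R_e(C)$. Otherwise some
  $\tau\subseteq A$ lies in some $W_e^{F\cup E}$, and we pass to
  $(F\cup E,X\setminus[0,\max E])$.
\end{proof}

\begin{lemma}\label{L:split}
  Let $\lhd$ be a $Z$-computable strict partial order on $\omega$ such
  that $x\lhd y$ implies $x<y$. Suppose that each $x$ is either
  \emph{small}, meaning that $x\lhd y$ for almost all $y$, or
  \emph{isolated}, meaning that $x\lhd y$ for only finitely many $y$.
  Then there is an infinite chain or antichain $G$ such that $A$ is
  weakly generic over $G\oplus Z$.
\end{lemma}

\begin{proof}
  If almost all numbers are small, or almost all are isolated, a
  greedy search gives a $Z$-computable chain or antichain. So assume
  that both kinds occur infinitely often. By transitivity, if
  $x\lhd y$ and $y$ is small, then $x$ is small.

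  We build a chain $G_0$ and an antichain $G_1$. A condition is a
  triple $(F_0,F_1,t)$, where $F_0$ is a finite chain of small numbers,
  $F_1$ is a finite antichain of isolated numbers, and $t$ bounds both
  sets. An extension may add numbers above $t$ and may raise $t$. Any
  sufficiently large number of the right kind can be added to $F_i$,
  so we can make both sets infinite.

  It suffices to meet $R_{e_0}(G_0)\lor R_{e_1}(G_1)$ for each pair
  $(e_0,e_1)$, since then one of $G_0,G_1$ meets all its requirements.
  Fix such a pair and a condition $(F_0,F_1,t)$. An
  \emph{$i$-proposal} is a pair $(E,\tau)$ such that $E$ is a nonempty
  finite set above $t$, $\tau\in W_{e_i}^{F_i\cup E}$, and $F_i\cup E$
  is a chain if $i=0$ and an antichain if $i=1$. It is \emph{good} if
  all elements of $E$ are small when $i=0$, or all are isolated when
  $i=1$.

  Suppose that, for some $i$ and some $n\geq t$, no good $i$-proposal
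  has both $E$ and $\dom\tau$ above $n$. Then $(F_0,F_1,n)$ ensures
  that $W_{e_i}^{G_i}$ is not unbounded, and we are done.

  Otherwise, let $W$ consist of the patterns $\tau_0\cup\tau_1$ for
  which there are a $0$-proposal $(E_0,\tau_0)$ and a $1$-proposal
  $(E_1,\tau_1)$ with
  \[ \max\dom\tau_0<\min\dom\tau_1
     \quad\text{and}\quad
     \max E_0\lhd y\ \text{ for all } y\in E_1. \]
  Goodness is not mentioned, so $W$ is $Z$-c.e. It is also unbounded.
  First choose a good $0$-proposal with $\dom\tau_0$ as far out as
  desired. Since $\max E_0$ is small, any $1$-proposal with $E_1$ and
  $\dom\tau_1$ sufficiently far out completes the pair.

  Thus some $\tau_0\cup\tau_1\in W$ is included in $A$. Let $E_0$ and
  $E_1$ witness its membership in $W$. If $\max E_0$ is small, then
  $(E_0,\tau_0)$ is good. If $\max E_0$ is isolated, then
  $(E_1,\tau_1)$ is good. Adding the good $E_i$ to $F_i$ and raising
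  $t$ ensures $R_{e_i}(G_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cac}]
  There is a $\Delta^0_2$ set $A$ that is weakly generic over
  $\emptyset$. Build it by finite extensions, asking $\emptyset'$ at
  step $e$ whether the $e$-th c.e.\ set has a pattern lying beyond the
  part already defined, and adopting one if so. Let $c$ be a
  computable coloring with $\lim_y c(x,y)=A(x)$.

  Suppose that $A$ is weakly generic over $Z$ and that $g\leq_T Z$ is
  increasing. For each $i<2$, the patterns with constant value $i$ on
  a block of $g$ form an unbounded $Z$-c.e.\ set. Hence one block of
  $g$ is included in $A$ and another is disjoint from $A$. So $g$ does
  not witness $\HWRT^2_2$ for $c$.

  It remains to solve any $Z$-computable instance $\prec$ of $\CAC$
  while keeping $A$ weakly generic. Put $x\lhd y$ if $x<y$ and
  $x\prec y$. Apply Lemma~\ref{L:coh} to the sets $\set{y:x\lhd y}$.
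  On the resulting set $C$, every element is small or isolated. After
  identifying $C$ with $\omega$, Lemma~\ref{L:split} applies relative
  to $C\oplus Z$. We obtain either an infinite $\prec$-chain or an
  infinite set on which $\lhd$ is empty. In the second case, repeat
  both steps on this set with the relation ``$x<y$ and $y\prec x$''.
  This yields an infinite $\prec$-chain or $\prec$-antichain.

  Iterating gives sets $Z_0\leq_T Z_1\leq_T\cdots$, over each of which
  $A$ is weakly generic, that generate an $\omega$-model of $\CAC$.
\end{proof}

\noindent
Since $\CAC$ has no $\omega$-model made of low sets~\cite{HS}, the
principles $\CAC$ and $\HWRT^2_2$ are incomparable.

\section{Conclusions and Questions}

The present state of the diagram from~\cite{CD} is shown below. Double
arrows are strict implications over $\RCA_0$.
\begin{equation*}
  \xymatrix@C=1.6em{
    \RT^2_2 \ar[r] & \IPT^2_2 \ar[r] & \WRT^2_2 \ar@{=>}[rr] \ar@{=>}[d]
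      & & \SRT^2_2 \ar@{=>}[d] \\
    & & \LIndec^2_2 \ar@{=>}[r] & \HWRT^2_2 \ar@{=>}[r]
      & \SADS \ar@{=>}[r] & \Bnd\Pi^0_1
  }
\end{equation*}
The strictness of the two arrows leaving $\WRT^2_2$, and of the arrow
leaving $\LIndec^2_2$, comes from Corollaries~\ref{C:nolow}
and~\ref{C:dnr}. These also show that $\LIndec^2_2$ and $\SRT^2_2$ are
incomparable. We have not determined whether the two single arrows
reverse.

The hypothesis $\Ind\Sigma^0_2$ in Theorem~\ref{T:main} supplies an
envelope with $\Sigma^0_1$ induction, which the proof of
Proposition~\ref{P:generic} needs. The weakest possible hypothesis
would be $\Bnd\Sigma^0_2$, since $\LIndec^2_2$ implies it. Hwang's
theorem gives conservation at that level, but a model of $\RT^2_2$
always contains diagonally non-recursive functions.

\begin{question}
  Let $\MN$ be a countable model of $\RCA_0+\Bnd\Sigma^0_2$ whose sets
  are all computable from one of them. Must $\MN$ have a tame
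  $\omega$-extension satisfying $\RCA_0+\LIndec^2_2$?
\end{question}

The model behind Corollary~\ref{C:nolow}(b) is not an $\omega$-model.
Moreover, lowness alone cannot refute $\HWRT^2_2$.

\begin{question}
  Does $\SRT^2_2$ imply $\HWRT^2_2$ over $\RCA_0$? Does every
  $\omega$-model of $\SRT^2_2$ satisfy $\LIndec^2_2$?
\end{question}

Finally, Theorem~\ref{T:cac} leaves open one half of the last question
of Corduan and Dorais.

\begin{question}
  Does $\HWRT^2_2$, or even $\LIndec^2_2$, imply $\SCAC$ over
  $\RCA_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Belanger}
D.~R. Belanger, \emph{Conservation theorems for the cohesiveness
principle}, preprint.

\bibitem{CJS}
P.~A. Cholak, C.~G. Jockusch, Jr., and T.~A. Slaman, \emph{On the
strength of Ramsey's theorem for pairs}, J. Symbolic Logic \textbf{66}
(2001), 1--55.

\bibitem{CSY}
C.~T. Chong, T.~A. Slaman, and Y.~Yang, \emph{The metamathematics of
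stable Ramsey's theorem for pairs}, J. Amer. Math. Soc. \textbf{27}
(2014), 863--892.

\bibitem{CD}
J.~R. Corduan and F.~G. Dorais, \emph{On the indecomposability of
$\omega^n$}, Notre Dame J. Form. Log. \textbf{53} (2012), 373--395;
arXiv:1111.1367.

\bibitem{DK}
O.~Demuth and A.~Ku\v{c}era, \emph{Remarks on $1$-genericity,
semigenericity and related concepts}, Comment. Math. Univ. Carolin.
\textbf{28} (1987), 85--94.

\bibitem{DH}
D.~D. Dzhafarov and J.~L. Hirst, \emph{The polarized Ramsey's
theorem}, Arch. Math. Logic \textbf{48} (2009), 141--157.

\bibitem{Hajek}
P.~H\'ajek, \emph{Interpretability and fragments of arithmetic},
Arithmetic, Proof Theory, and Computational Complexity, Oxford Univ.
Press, 1993, pp.~185--196.

\bibitem{HP}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of first-order
arithmetic}, Springer, 1993.

\bibitem{HJKLS}
D.~R. Hirschfeldt, C.~G. Jockusch, Jr., B.~Kjos-Hanssen, S.~Lempp, and
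T.~A. Slaman, \emph{The strength of some combinatorial principles
related to Ramsey's theorem for pairs}, Computational Prospects of
Infinity, Part~II, World Scientific, 2008, pp.~143--161.

\bibitem{HS}
D.~R. Hirschfeldt and R.~A. Shore, \emph{Combinatorial principles
weaker than Ramsey's theorem for pairs}, J. Symbolic Logic \textbf{72}
(2007), 171--206.

\bibitem{Hirst}
J.~L. Hirst, \emph{Combinatorics in subsystems of second order
arithmetic}, Ph.D. thesis, Pennsylvania State University, 1987.

\bibitem{JS}
C.~G. Jockusch, Jr. and F.~Stephan, \emph{A cohesive set which is not
high}, Math. Logic Quart. \textbf{39} (1993), 515--530.

\bibitem{LST}
M.~Lerman, R.~Solomon, and H.~Towsner, \emph{Separating principles
below Ramsey's theorem for pairs}, J. Math. Log. \textbf{13} (2013),
1350007.

\bibitem{PateyRainbow}
L.~Patey, \emph{Somewhere over the rainbow Ramsey theorem for pairs},
arXiv:1501.07424.

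\bibitem{PateyPO}
L.~Patey, \emph{Partial orders and immunity in reverse mathematics},
Computability \textbf{7} (2018), 323--339.

\bibitem{PateyOVW}
L.~Patey, \emph{The first-order part of the Ordered Variable Word
theorem}, arXiv:2610.27643.

\bibitem{Simpson}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed.,
Cambridge Univ. Press, 2009.

\bibitem{SY}
T.~A. Slaman and K.~Yokoyama, \emph{The strength of Ramsey's theorem
for pairs and arbitrarily many colors}, J. Symb. Log. \textbf{83}
(2018), 1610--1617.

\end{thebibliography}

\end{document}
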